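\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}[defn]{Example}
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Harm}{Harm}

\title{On tight Euclidean $t$-designs on\\ arbitrarily many concentric spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every sufficiently large $t$, tight Euclidean $t$-designs exist in only finitely many dimensions.
Nothing is assumed about the number of supporting spheres, their radii, or the weights.
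More generally, for every large $e$ and all $n\geq n_0(e)$, a subset of $\R^n$ which is orthogonal with respect to an $O(n)$-invariant positive semidefinite kernel of degree $e$ has at most $n^{e-1/4}$ points.
The Fisher type bound, in contrast, has order $n^e$.
In place of an association scheme, we use the minors of $0$-$1$ matrices attached to the branches of the zero set of the kernel.
These separate the radial variables and give height bounds which contradict the Subspace Theorem.

\bigskip\noindent\textbf{Keywords:} Euclidean $t$-design; Fisher type inequality; cubature formula; Hermite polynomial; Subspace Theorem
\end{abstract}

\section{Introduction}

A Fisher type inequality bounds the size of a design from below by the dimension of a space of polynomials.
A central question of design theory is when such a bound is attained.
For the spherical designs of Delsarte, Goethals, and Seidel \cite{DGS}, the answer has long been known when the strength is large.
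Much less is known for designs which may occupy several shells.
These are the Euclidean designs of Neumaier and Seidel \cite{NS} and their discrete counterparts, the relative designs, whose Fisher type bounds were studied by Bannai, Bannai, Suda, and Tanaka \cite{BBST}.
This paper treats the Euclidean case.
We refer the reader to \cite{BBsurvey,BBHS} for the background.

Let $X\not\subseteq\{0\}$ be a finite subset of $\R^n$, and let $w:X\to(0,\infty)$.
Let $S=S_1\cup\dots\cup S_p$ be the union of the spheres centered at $0$ which meet $X$, where $\{0\}$ counts as a sphere.
Let $\sigma_i$ be the invariant probability measure on $S_i$.
We write $\mathcal P_e$ for the space of polynomials of degree at most $e$ on $\R^n$, and $\mathcal P_e^*$ for the subspace of those having the parity of $e$.
Their restrictions to $S$ are denoted by $\mathcal P_e(S)$ and $\mathcal P_e^*(S)$.
The space $\Harm_l$ of homogeneous harmonic polynomials of degree $l$ has dimension $h_l\sim n^l/l!$ as $n\to\infty$.

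\begin{defn}[\cite{NS}]
The pair $(X,w)$ is a \emph{Euclidean $t$-design} if
\[
 \sum_{i=1}^p w(X\cap S_i)\int_{S_i}f\,d\sigma_i=\sum_{x\in X}w(x)f(x)\qquad(f\in\mathcal P_t).
\]
\end{defn}

\begin{thm}[\cite{Moller,DS}; cf.~\cite{BBHS}]\label{Fisher}
Let $(X,w)$ be a Euclidean $t$-design.
If $t=2e$, then $|X|\geq\dim\mathcal P_e(S)$.
If $t=2e+1$, then $|X|\geq2\dim\mathcal P_e^*(S)-\epsilon$, where $\epsilon=1$ if $e$ is even and $0\in X$, and $\epsilon=0$ otherwise.
\end{thm}

We call $(X,w)$ \emph{tight} if equality holds.
On a single sphere we have the following classical result.

\begin{thm}[Bannai and Damerell \cite{BD}]\label{BDthm}
A tight spherical $t$-design in $\R^n$ with $n\geq3$ has $t\in\{1,2,3,4,5,7,11\}$.
\end{thm}

Its proof begins with the association scheme carried by a tight design, which forces the zeros of an explicit polynomial to be rational.
A tight design on two spheres still carries a coherent configuration \cite{BBcc}, and there are results for small $t$ in this case; see, e.g., \cite{BB4,BB9}.
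On the discrete side, Bannai \cite{Bannai} showed that there are only finitely many nontrivial tight combinatorial $2e$-designs for each $e\geq5$.
Bannai, Bannai, Tanaka, and Zhu \cite{BBTZ} obtained a partial analogue for relative designs on two shells of a hypercube.

These methods do not apply when the number of spheres is unrestricted.
The points may all have different norms, so that there is no coherent configuration at hand and no bound on the number of inner products.
The relevant polynomial depends on about $e$ unknown real parameters.
Moreover, some tight Euclidean designs can be deformed continuously \cite{BBS}, and in the plane they exist for every $t$ \cite{Bajnok}.
To our knowledge, the literature has no nonexistence theorem for large $t$ which allows arbitrary supports and weights.
We prove the following.

\begin{thm}\label{main}
There is an absolute constant $t_0$ such that, for every $t\geq t_0$, tight Euclidean $t$-designs in $\R^n$ exist for only finitely many $n$.
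\end{thm}

We deduce this from a stronger statement.

\begin{defn}
An \emph{invariant kernel of degree $e$} on $\R^n$ is a function $K(x,y)=\sum_if_i(x)f_i(y)$, with $f_i\in\mathcal P_e$, such that $K(gx,gy)=K(x,y)$ for all $g\in O(n)$.
A set $X\subseteq\R^n$ is \emph{$K$-orthogonal} if $K(x,x)>0$ for all $x\in X$, and $K(x,y)=0$ for all distinct $x,y\in X$.
\end{defn}

\begin{thm}\label{kernel}
There is an absolute constant $e_0$ with the following property.
Let $e\geq e_0$ and $n\geq n_0(e)$, and let $K$ be an invariant kernel of degree $e$ on $\R^n$.
Then every $K$-orthogonal set has at most $n^{e-1/4}$ points.
\end{thm}

Since $h_e\sim n^e/e!$, Theorem \ref{main} follows from Theorem \ref{kernel} and the next proposition, whose proof uses the arguments behind Theorem \ref{Fisher}.

\begin{prop}
A tight Euclidean $t$-design with $t\in\{2e,2e+1\}$ contains a $K$-orthogonal set of at least $h_e$ points, for some invariant kernel $K$ of degree $e$.
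\end{prop}

\begin{proof}
Let $V=\mathcal P_e(S)$ if $t=2e$, and $V=\mathcal P_e^*(S)$ if $t=2e+1$.
Give $\R^X$ the inner product with weights $w$.
By the design property, $V$ embeds in $\R^X$, and the induced inner product on $V$ is $O(n)$-invariant.
Lift $V$ to an invariant space of polynomials, and form $K$ from an orthonormal basis.
The orthogonal projection of $\R^X$ onto $V$ has matrix $(K(x,y)w(y))$.
Since $\Harm_e\subseteq V$, we have $K(x,x)>0$ for $x\in X\setminus\{0\}$.
If $t=2e$, then the projection is the identity, and we are done.

Suppose that $t=2e+1$.
Let $\ell$ be a linear form with no zero on $X\setminus\{0\}$.
Then $\ell V\perp V$ by parity, and $\dim\ell V\geq\dim V-\epsilon$, so that $\ell V=V^\perp$.
If $\ell'$ is another such form, then multiplication by $\ell/\ell'$, taken to be $0$ at the origin, preserves $V^\perp$.
It is self-adjoint, and hence commutes with the projection.
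Thus $K(x,y)=0$ whenever $x,y\in X$ are linearly independent.
Choose one point of $X\setminus\{0\}$ on each line through $0$ which meets this set.
An element of $\Harm_e$ vanishing at these points vanishes on $X$, so there are at least $h_e$ of them.
\end{proof}

Theorem \ref{main} falls short of a full analogue of Theorem \ref{BDthm}.
Our $t_0$ is very large and $n_0(e)$ is ineffective, so we do not exclude designs with $3\leq n<n_0(e)$.

In Section \ref{sec:Hermite}, we show that the normalized inner products of a large $K$-orthogonal set lie on $e$ analytic branches near the zeros of a Hermite polynomial.
The use of this limit goes back to Bannai \cite{Bannai}.
In Section \ref{sec:radial}, we remove the dependence of the branches on the radii.
In Section \ref{sec:heights}, we bound the heights of the Vandermonde determinants of the resulting $e$ numbers.
These two steps use integer matrices of small rank, in the spirit of Larman, Rogers, and Seidel \cite{LRS} and Nozaki \cite{Nozaki}.
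In Section \ref{sec:subspace}, we apply the Subspace Theorem to many auxiliary polynomials at once, an idea used by Corvaja and Zannier \cite{CZ}.
Two algebraic lemmas are proved in the appendices.

\section{Reduction to the Hermite polynomials}\label{sec:Hermite}

Fix $e\geq3$.
From now on, we suppose that for infinitely many $n$ there are an invariant kernel $K$ of degree $e$ on $\R^n$ and a $K$-orthogonal set $X$ with $|X|>n^{e-1/4}$.
We discard the origin from $X$.

To avoid repeated passage to subsequences, we fix a nonprincipal ultrafilter on the set of these $n$.
Objects may depend on $n$, assertions are made for almost all $n$, and limits are taken along the ultrafilter.
Constants implied by $O$, $\ll$, $\gg$ are independent of $n$.
A quantity is \emph{moderate} if it is $O(n^L)$ for some fixed $L$, and \emph{negligible} if it is $O(n^{-L})$ for every fixed $L$.
We write $a\approx b$ if $a-b$ is negligible; for matrices, this is meant uniformly in the entries.
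A quantity which is not negligible has a moderate inverse, and the roots of a monic polynomial with moderate coefficients are moderate.
Hence the moderate complex quantities modulo the negligible ones form an algebraically closed field $\K$ of characteristic zero.
This is Robinson's asymptotic field; cf.~\cite{LR}.

For $x\in X$, let $\varphi_l(x)\in\R^{h_l}$ list the values at $x/|x|$ of an orthonormal basis of $\Harm_l$.
Put $s_{xy}=\sqrt n\,(x\cdot y)/(|x||y|)$.
The addition formula \cite{DGS} reads
\[
 \varphi_l(x)\cdot\varphi_l(y)=\gamma_l\,q_l(s_{xy}),\qquad |\varphi_l(x)|^2=h_l,\qquad \gamma_l\sim n^{l/2}/l!,
\]
where the monic polynomials $q_l$ are given by $q_0=1$, $q_1=s$, and
\[
 q_{l+1}=s\,q_l-\frac{nl(n+l-3)}{(n+2l-2)(n+2l-4)}\,q_{l-1}.
\]
The coefficients of $q_l$ are rational functions of $1/n$ over $\Q$.
At $1/n=0$, the polynomial $q_l$ becomes the monic Hermite polynomial $H_l$.
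Let $\eta_1<\dots<\eta_e$ be the zeros of $H_e$.

\begin{lem}\label{normalize}
There are a subset $X_0\subseteq X$ with $|X_0|\gg n^{e-1/4}$, numbers $z_x\in[-1,1]$ $(x\in X_0)$, and symmetric real polynomials $\varepsilon_j(z,z')$ $(j=1,\dots,e)$ with the following properties.
Each $\varepsilon_j$ has degree at most $e$ in each variable and coefficients $O(n^{-j/4})$, and
\[
 F(s;z,z')=q_e(s)+\sum_{j=1}^e\varepsilon_j(z,z')\,q_{e-j}(s)
\]
satisfies $F(s_{xy};z_x,z_y)=0$ for all distinct $x,y\in X_0$.
\end{lem}

\begin{proof}
We have $\mathcal P_e=\bigoplus_{l+2i\leq e}|x|^{2i}\Harm_l$, and the $\Harm_l$ are absolutely irreducible and pairwise nonisomorphic.
Put $\zeta_x=1/|x|$.
By Schur's lemma,
\[
 \frac{K(x,y)}{|x|^e|y|^e}=\sum_{l=0}^e\kappa_l(\zeta_x,\zeta_y)\,\varphi_l(x)\cdot\varphi_l(y),\qquad \kappa_l(\zeta,\zeta')=g_l(\zeta)\cdot g_l(\zeta'),
\]
where $g_l:\R\to\R^{e+1}$ is polynomial of degree at most $e-l$.
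The vectors $\bigoplus_lg_l(\zeta_x)\otimes\varphi_l(x)$ $(x\in X)$ are nonzero and mutually orthogonal.
The constant $\kappa_e$ is nonzero, as otherwise $|X|=O(n^{e-1})$.
We scale $K$ so that $\kappa_e=1$.

Let $D_x=\sum_l\kappa_l(\zeta_x,\zeta_x)h_l$ be the squared norm of the vector of $x$.
The $l^{\mathrm{th}}$ summand has dimension $(e+1)h_l$, so Bessel's inequality gives
\[
 \sum_{x\in X}\kappa_l(\zeta_x,\zeta_x)/D_x\leq e+1.
\]
Hence at least half of the points satisfy $\kappa_l(\zeta_x,\zeta_x)\leq2e(e+1)D_x/|X|$ for all $l<e$.
For these points $D_x\leq h_e+o(1)D_x$, and therefore $\kappa_l(\zeta_x,\zeta_x)\leq Cn^{1/4}$ for all $l<e$, with $C$ constant.

The real numbers $\zeta$ satisfying these last inequalities form $O(1)$ intervals.
Thus one compact interval of such numbers contains $\zeta_x$ for $\gg|X|$ points $x$.
Let $X_0$ consist of these points, and parametrize the interval affinely by $z\in[-1,1]$.
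(The parametrization is constant if the interval is a point.)
By the Cauchy--Schwarz inequality, $\kappa_l=O(n^{1/4})$ on $[-1,1]^2$, so its coefficients in $z,z'$ are $O(n^{1/4})$.
Now put $\varepsilon_j=\kappa_{e-j}\gamma_{e-j}/\gamma_e$, and note that $1/4-j/2\leq-j/4$.
\end{proof}

By the implicit function theorem, the zeros of $F$ in $s$ are
\begin{equation}\label{branches}
 \psi_c(z,z')=\Psi_c\bigl(1/n,\varepsilon_1(z,z'),\dots,\varepsilon_e(z,z')\bigr)\qquad(c=1,\dots,e),
\end{equation}
where $\Psi_c$ is a fixed convergent power series with real algebraic coefficients and constant term $\eta_c$.
The $\psi_c$ are symmetric and holomorphic for $|z|,|z'|<3$, and $\psi_c=\eta_c+o(1)$ uniformly there.
For distinct $x,y\in X_0$, we put $A_c(x,y)=1$ if $s_{xy}=\psi_c(z_x,z_y)$, and $A_c(x,y)=0$ otherwise.

We next show that every large subset of $X_0$ is nearly a spherical design.

\begin{lem}\label{frame}
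Let $Y\subseteq X_0$ with $|Y|/n^{e-1}\to\infty$, and let $1\leq l\leq e-1$.
Then $G=|Y|^{-1}\sum_{x\in Y}\varphi_l(x)\varphi_l(x)^{\mathsf T}$ differs from $I$ by $o(h_l)$ in the trace norm.
\end{lem}

\begin{proof}
Let $\nu$ be the limit distribution of $s_{xy}$ over the pairs of distinct points of $Y$.
It is supported on the zeros of $H_e$.
For $j\leq2e-2$, the sum $|Y|^{-2}\sum_{x,y\in Y}q_j(s_{xy})$ is nonnegative, and its diagonal terms contribute $O(n^{j/2}/|Y|)=o(1)$.
Hence $\int H_j\,d\nu\geq0$.
Recall that
\[
 H_aH_b=\sum_{i=0}^{\min\{a,b\}}i!\binom ai\binom bi H_{a+b-2i}.
\]
Since $\int H_eH_{e-2}\,d\nu=0$, we find that $\int H_j\,d\nu=0$ for $j=2,4,\dots,2e-2$.
It follows that $\int H_l^2\,d\nu=l!$.
Thus
\[
 \tr G^2=\gamma_l^2\,(l!+o(1))+h_l^2/|Y|=(1+o(1))h_l.
\]
As $\tr G=h_l$, we have $\tr(G-I)^2=o(h_l)$, and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

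The following two lemmas bound ranks from below and from above.

\begin{lem}\label{lower}
Let $Y,Y'\subseteq X_0$ have size $\gg n^{e-3/4}$, and fix integers $1\leq l\leq e-1$ and $1\leq k\leq M$.
Let $\tau_x\in[0,1]$ for $x\in Y\cup Y'$.
If $M>1$, suppose that the limit distributions of $\tau$ on $Y$ and on $Y'$ have no atoms.
Let $T=(T_{ij})_{0\leq i,j<M}$ be a real matrix whose $k^{\mathrm{th}}$ largest singular value is at least $\sigma>0$.
Then every $Y\times Y'$ matrix with entries
\[
 \sum_{i,j<M}T_{ij}\tau_x^i\tau_y^j\,q_l(s_{xy})+R_{xy}+E_{xy},
\]
where $\rank R=o(h_l)$ and $\max|E_{xy}|=o(\sigma/\gamma_l)$, has rank at least $(k-o(1))h_l$.
\end{lem}

\begin{proof}
Let $\Phi$ be the matrix with rows $(1,\tau_x,\dots,\tau_x^{M-1})\otimes\varphi_l(x)$ $(x\in Y)$, and define $\Phi'$ similarly.
Let $P$ be the $M\times M$ moment matrix of the limit distribution of $\tau$ on $Y$.
It is positive definite.

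Split $[0,1]$ into $J$ equal intervals, and replace $\tau$ by a constant on each.
This changes $|Y|^{-1}\Phi^{\mathsf T}\Phi$ by $O(h_l/J)$ in the trace norm.
Lemma \ref{frame} applies to every interval carrying a positive proportion of $Y$, and the other intervals contribute $o(h_l)$.
Since $J$ is arbitrary, $|Y|^{-1}\Phi^{\mathsf T}\Phi$ differs from $P\otimes I$ by $o(h_l)$ in the trace norm.

Hence, after a modification of rank $o(h_l)$, all $Mh_l$ singular values of $\Phi$ are $\gg|Y|^{1/2}$.
The same holds for $\Phi'$.
The modified matrix $\gamma_l^{-1}\Phi(T\otimes I)\Phi'^{\mathsf T}$ then has $kh_l$ singular values $\gg\sigma(|Y||Y'|)^{1/2}/\gamma_l$.
These exceed the operator norm of $E$.
Undoing the modifications and adding $R$ changes the rank by $o(h_l)$.
\end{proof}

\begin{lem}\label{upper}
Let $A$ be an integer matrix with entries bounded by $U$ in absolute value.
Suppose that $A$ is entrywise within $\delta$ of a real matrix of rank at most $\rho$.
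If $m>\rho$ and $(mU)^\rho(m\delta)^{m-\rho}<1$, then $\rank A<m$.
\end{lem}

\begin{proof}
The singular values of an $m\times m$ submatrix are at most $mU$, and all but $\rho$ of them are at most $m\delta$.
Its determinant is therefore an integer of absolute value less than $1$.
\end{proof}

\section{Separation of the radial variables}\label{sec:radial}

Given disjoint sets $Y,Y'\subseteq X_0$, we regard the $A_c$ as $Y\times Y'$ matrices, and write $A(v)=\sum_cv_cA_c$ for $v\in\R^e$.

\begin{prop}\label{separate}
There are $z_0\in[-1,1]$ and disjoint sets $Y,Y'\subseteq X_0$ of size $\gg n^{e-3/4}$ such that the numbers $u_c=\psi_c(z_0,z_0)$ satisfy
\begin{equation}\label{linear}
 A(u)(x,y)\approx\frac{s_{xy}}{a_xa_y}+C_{xy}\qquad(x\in Y,\ y\in Y').
\end{equation}
Here $a_x=1+o(1)$ uniformly, and $C$ is a real matrix with bounded entries and bounded rank.
\end{prop}

We say that a power series $\sum f_{ij}Z^iZ'^j$ has \emph{finite rank} if the matrix $(f_{ij})$ does.
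Equivalently, it is a finite sum of products $\alpha(Z)\beta(Z')$.
The following lemma is proved in Appendix \ref{app:units}.

\begin{lem}\label{units}
Let $F\in\K[Z,Z'][s]$ split as $\prod_{c=1}^e(s-\psi_c)$, where the $\psi_c\in\K[[Z,Z']]$ are symmetric and have distinct constant terms $u_c$.
Suppose that each $f_c=\prod_{d\ne c}(\psi_c-\psi_d)^{-1}$ has finite rank.
Then there is $a\in\K[[Z]]$ with $a(0)=1$ such that
\[
 \psi_c-\psi_d=(u_c-u_d)\,a(Z)a(Z')\qquad(c,d=1,\dots,e).
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{separate}]
Let $\omega(r)$ be the largest number of points $x\in X_0$ with $z_x$ in a closed interval of length $r$.
For the value of $r$ chosen below, let $[z_0,z_0+r]$ be such an interval, with $z_0\in[-1,1]$.
We split its $\omega(r)$ points into two sets $Y,Y'$ whose sizes differ by at most one.

First, suppose that $\omega(n^{-L})\geq n^{e-3/4}$ for every fixed $L$.
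Take $r=n^{-L}$ for the largest integer $L\leq n$ with this property.
Then $r$ is negligible, and \eqref{linear} holds with $a_x=1$ and $C=0$.

Next, suppose that $\omega(n^{-L_0})<n^{e-3/4}$ for some fixed $L_0\geq1$.
Put $\theta=1/(8L_0)$, and let $r\in[n^{-L_0},n^{-1/4}]$ maximize $\omega(r)r^{-\theta}$.
Since $\omega(n^{-1/4})\gg n^{e-1/2}$, we have $\omega(r)\gg n^{e-5/8}$.
On the other hand, $\omega(r)\leq(rn^{L_0}+1)n^{e-3/4}$, so that $rn^{L_0}\to\infty$.
By maximality, $\omega(\delta r)\leq\delta^\theta\omega(r)$ for every fixed $\delta\in(0,1)$.
Hence the limit distributions of $\tau_x=(z_x-z_0)/r$ on $Y$ and on $Y'$ have no atoms.

Fix $c$, and write $h=h_{e-1}$.
Lagrange interpolation gives
\begin{equation}\label{Lagrange}
 A_c(x,y)=\prod_{d\ne c}\frac{s_{xy}-\psi_d}{\psi_c-\psi_d}
 =f_c\,q_{e-1}(s_{xy})+\sum_{l=0}^{e-2}f_{c,l}\,q_l(s_{xy}),
\end{equation}
where the functions are evaluated at $(z_x,z_y)$, and $f_c=\prod_{d\ne c}(\psi_c-\psi_d)^{-1}$.
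The functions $f_c$ and $f_{c,l}$ are holomorphic and bounded, so their Taylor coefficients in $Z=z-z_0$, $Z'=z'-z_0$ are bounded.
Truncating them to degree less than $M$ in each variable changes the entries of \eqref{Lagrange} by $O(r^M)=O(n^{-M/4})$.
After truncation, the first term has rank at most $Mh$, and the remaining sum has rank $o(h)$.

Take $M=12e$, and apply Lemma \ref{upper} with $\rho=(12e+o(1))h$, $m=2\rho$, $U=1$, and $\delta=O(n^{-3e})$.
Since $m^2\delta\to0$, we obtain
\begin{equation}\label{exactrank}
 \rank A_c<25eh.
\end{equation}

We claim that the Taylor series $\sum f_{ij}Z^iZ'^j$ of $f_c$ has finite rank over $\K$.
If not, some fixed minor of $(f_{ij})$ of order $k=26e$ is not negligible.
As $r\geq n^{-L_0}$, the same is true of the corresponding minor of $(f_{ij}r^{i+j})$.
Thus there is a fixed $L$ such that, for all large fixed $M$, the $k^{\mathrm{th}}$ largest singular value of $(f_{ij}r^{i+j})_{i,j<M}$ is at least $n^{-L}$.
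Choose such an $M>4(L+e)$.
Lemma \ref{lower} then gives $\rank A_c\geq(26e-o(1))h$, contrary to \eqref{exactrank}.
This proves the claim.

We may now apply Lemma \ref{units} to the images of $F$ and the $\psi_c$ over $\K$.
Define
\[
 a(z)=\frac{\psi_2(z,z_0)-\psi_1(z,z_0)}{u_2-u_1}=1+o(1).
\]
By the lemma, every Taylor coefficient of the bounded holomorphic function $\psi_c-\psi_d-(u_c-u_d)a(z)a(z')$ is negligible.
Since $r\leq n^{-1/4}$, this function is uniformly negligible on $[z_0,z_0+r]^2$.
Averaging over $d$ and using $\sum_d\psi_d=-\varepsilon_1$, we obtain there
\[
 u_c\approx\frac{\psi_c(z,z')}{a(z)a(z')}+\frac{\varepsilon_1(z,z')}{e\,a(z)a(z')}+\frac1e\sum_du_d.
\]
This is \eqref{linear} with $a_x=a(z_x)$, as the last two terms form a matrix of rank at most $e+2$.
\end{proof}

\section{Computations of the heights}\label{sec:heights}

We keep $Y,Y'$, and $u$ from Proposition \ref{separate}.
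For $I\subseteq\{1,\dots,e\}$, let
\[
 \Delta_I(u)=\prod_{c,d\in I,\ c<d}(u_d-u_c).
\]

\begin{prop}\label{heights}
For $k=2,\dots,e$, there is a real number $\lambda_k$ with $1\ll|\lambda_k|\ll n^{e^2/4}$, and there are integers $N_I$, such that
\[
 N_I\approx\lambda_k\Delta_I(u)\qquad(|I|=k).
\]
\end{prop}

\begin{proof}
We begin with a rank estimate.
Suppose that $v_c\approx\sum_{i=0}^jp_iu_c^i$ for all $c$, where $1\leq j\leq e-1$, the $p_i$ are real and moderate, and $p_j$ is not negligible.
Take entrywise powers of \eqref{linear}.
Since the matrix $(s_{xy}^i)$ has rank at most $n^i$, we find
\[
 (a_xa_y)^jA(v)(x,y)\approx p_j\,q_j(s_{xy})+R_{xy},\qquad\rank R=O(n^{j-1}).
\]
Lemma \ref{lower} with $M=1$ therefore shows that
\begin{equation}\label{degree-rank}
 \rank A(v)\geq(1-o(1))h_j.
\end{equation}

By Dirichlet's theorem, there are $b\in\Z^e$ and an integer $1\leq Q\leq n^{3e}$ such that $|Qu_c-b_c|\leq n^{-3}$ for all $c$.
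The $b_c$ are distinct.
By \eqref{linear}, the integer matrix $A(b)$ is entrywise within $2n^{-3}$ of a matrix of rank at most $\rho=n+O(1)$.
Its entries are $O(n^{3e})$.
Lemma \ref{upper} with $m=(2e+2)\rho$ gives
\begin{equation}\label{rankb}
 \rank A(b)=O(n).
\end{equation}
The polynomial of degree less than $e$ which takes $u_c$ to $b_c$ has moderate coefficients.
By \eqref{degree-rank} and \eqref{rankb}, those of degree at least $2$ are negligible.
Thus
\begin{equation}\label{affine}
 b_c\approx\alpha+\beta u_c\qquad(c=1,\dots,e),
\end{equation}
where $\alpha,\beta$ are moderate.
Moreover, $\beta$ is not negligible, since the $b_c$ are distinct integers.

For $j=0,\dots,e-1$, consider the lattice
\[
 \Lambda_j=\Z^e\cap\bigl\{(g(b_1),\dots,g(b_e))\mid g\in\Q[s],\ \deg g\leq j\bigr\}.
\]
It has rank $j+1$, and $\Lambda_{e-1}=\Z^e$.
We write $\det\Lambda_j$ for its covolume in its real span.
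For $v\in\Lambda_j$, the matrix $A(v)$ is an entrywise polynomial of degree at most $j$ in $A(b)$.
It therefore has rank $O(n^j)$ by \eqref{rankb}.
We claim that
\begin{equation}\label{step}
 \det\Lambda_{j-1}\ll n^{j/2}\det\Lambda_j\qquad(j=1,\dots,e-1).
\end{equation}

The Gram--Schmidt process gives a nonzero moderate vector $v\in\Lambda_j$ orthogonal to $\Lambda_{j-1}$.
Write $\Lambda_j=\Z v_0\oplus\Lambda_{j-1}$ and $v=\ell v_0+v'$, with $\ell\in\Z$ and $v'\in\Lambda_{j-1}$.
Then
\[
 \det\Lambda_{j-1}/\det\Lambda_j=|\ell|/\|v\|.
\]
The polynomial $g$ corresponding to $v$ has degree $j$.
By the interpolation formula, its coefficients are rational numbers with moderate numerators and denominators.
In particular, its leading coefficient is not negligible.
By \eqref{affine} and \eqref{degree-rank}, $A(v)$ has a nonzero minor of order $m=\lfloor h_j/2\rfloor$.

Now $A(v)=\ell A(v_0)+A(v')$, where $A(v')$ is an integer matrix of rank $\rho'=O(n^{j-1})$.
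Hence this minor is divisible by $\ell^{m-\rho'}$.
Hadamard's inequality gives
\[
 |\ell|^{m-\rho'}\leq\bigl(\sqrt m\,\|v\|\bigr)^m.
\]
Since $\rho'/m=O(1/n)$ and $v$ is moderate, it follows that $|\ell|\ll n^{j/2}\|v\|$.
This proves \eqref{step}.

Consequently, $\det\Lambda_{k-1}\ll n^{e^2/4}$.
Let $N_I$ $(|I|=k)$ be the maximal minors of a basis matrix of $\Lambda_{k-1}$.
By the Cauchy--Binet formula, $|N_I|\leq\det\Lambda_{k-1}$.
By the definition of $\Lambda_{k-1}$, we have $N_I=\mu\Delta_I(b)$ with $\mu\ne0$ independent of $I$, and $\mu$ is moderate.
Thus $N_I\approx\lambda_k\Delta_I(u)$ with $\lambda_k=\mu\beta^{k(k-1)/2}$.
The bounds on $\lambda_k$ follow since $N_I$ is a nonzero integer and $\Delta_I(u)\to\Delta_I(\eta)\ne0$.
\end{proof}

\section{An application of the Subspace Theorem}\label{sec:subspace}

We recall Schmidt's theorem in the form we need.

\begin{thm}[\cite{Schmidt}]\label{subspace}
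Let $L_1,\dots,L_M$ be linearly independent linear forms in $M$ variables with real algebraic coefficients, and let $\delta>0$.
Then the nonzero $\mathbf x\in\Z^M$ with $\prod_i|L_i(\mathbf x)|<\|\mathbf x\|^{-\delta}$ lie in finitely many proper subspaces of $\Q^M$.
\end{thm}

Put $B=10^7$ and $D=6B$.
The following lemma is proved in Appendix \ref{app:Galois}.
What matters is that the number $D$ of factors does not depend on $e$.

\begin{lem}\label{independent}
For every sufficiently large $e$, there are $k_1,\dots,k_D\in\{2,\dots,e\}$ and polynomials $P_1,\dots,P_M$, with $M\geq(100B)^e$, such that the following hold.
Each $P_i$ is a product $\Delta_{I_1}\cdots\Delta_{I_D}$ with $|I_j|=k_j$ $(j=1,\dots,D)$, and the numbers $P_1(\eta),\dots,P_M(\eta)$ are linearly independent over $\Q$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{kernel}]
Let $e$ be large, and suppose that the conclusion fails for infinitely many $n$.
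Then the results of Sections \ref{sec:Hermite}--\ref{sec:heights} apply.
Write $\mathbf P=(P_1,\dots,P_M)$ and $H=n^{De^2/4}$.
Multiplying the integers of Proposition \ref{heights}, we obtain $\mathbf x\in\Z^M$ and $\lambda\in\R$ with
\begin{equation}\label{point}
 \mathbf x\approx\lambda\mathbf P(u),\qquad1\ll|\lambda|\ll H.
\end{equation}
In particular, $\mathbf x\ne0$ and $\|\mathbf x\|\ll H$.

By \eqref{branches}, $\mathbf P(u)$ is the value of a fixed convergent power series, with real algebraic vectors as coefficients, at $1/n$ and $\varepsilon_j=\varepsilon_j(z_0,z_0)$ $(j=1,\dots,e)$.
Give $1/n$ weight $4$, and give $\varepsilon_j$ weight $j$.
Put $W=2De^2$.
Since $\varepsilon_j=O(n^{-j/4})$, the terms of weight at least $W$ contribute $O(n^{-W/4})=O(H^{-2})$.

Let $N$ be the number of monomials of weight less than $W$.
The number of nonnegative integer solutions of $\sum_{j=1}^eji_j\leq W$ is at most the volume of the simplex given by $\xi_j\geq0$ and $\sum_jj\xi_j\leq W+e(e+1)/2$.
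Using $e!\geq(e/2.72)^e$, we get
\[
 N\leq W\,\frac{((2D+1)e^2)^e}{(e!)^2}\leq W(15D+8)^e=12Be^2(90B+8)^e.
\]
Hence $M\geq2N+1$, provided that $e$ exceeds an absolute constant.

Choose linearly independent forms $L_1,\dots,L_M$ with real algebraic coefficients, independent of $n$, such that $M-N$ of them vanish on the coefficient vectors of these $N$ monomials.
By \eqref{point}, those $M-N$ forms are $O(H^{-1})$ at $\mathbf x$, and the others are $O(H)$.
Thus
\[
 \prod_{i=1}^M|L_i(\mathbf x)|\ll H^{2N-M}\leq H^{-1},
\]
and the product is less than $\|\mathbf x\|^{-1/2}$.
By Theorem \ref{subspace}, one fixed rational hyperplane contains $\mathbf x$ for almost all $n$.
It then contains $\lim\mathbf x/\lambda=\mathbf P(\eta)$.
This contradicts Lemma \ref{independent}, and the proof is complete.
\end{proof}

In the following examples, $e\geq e_0$ and $n$ is sufficiently large in terms of $e$ alone.

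\begin{ex}
Consider an $O(n)$-invariant measure whose inner product on $\mathcal P_e$ is finite and positive definite, such as the Gaussian measure (cf.~\cite{BBGauss}) or the Lebesgue measure on a ball.
A cubature formula of degree $2e$ has at least $\binom{n+e}{e}$ nodes.
If equality holds, then the nodes are orthogonal for the reproducing kernel of $\mathcal P_e$.
By Theorem \ref{kernel}, equality holds for no such measure.
\end{ex}

\begin{ex}
Let $X\subseteq S^{n-1}$ have exactly $e$ inner products $\alpha_1,\dots,\alpha_e$ between distinct points.
Suppose that $\prod_c(s-\alpha_c)$ has nonnegative coefficients in the basis of Gegenbauer polynomials.
Then $X$ is orthogonal for the corresponding sum of zonal kernels.
Hence $|X|\leq n^{e-1/4}$, whereas the absolute bound of \cite{DGS} is asymptotic to $n^e/e!$.
\end{ex}

\appendix

\section{Comments on Lemma \ref{units}}\label{app:units}

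In this appendix, we prove Lemma \ref{units}.
The middle step is a form of Rosenlicht's theorem on the units of a product of varieties \cite{Rosenlicht}, for which we give a direct argument.

Let $\mathcal D=\prod_{c\ne d}(\psi_c-\psi_d)$.
This is a symmetric polynomial in $Z,Z'$ with nonzero constant term, and $1/\mathcal D=\prod_cf_c$ has finite rank.
The coefficients of the powers of $Z'$ in $1/\mathcal D$ are therefore rational functions of $Z$ spanning a finite-dimensional space.
Let $P(Z)$ be a common denominator.
Then $P(Z)/\mathcal D$ has bounded degree in $Z$.
By symmetry, $P(Z)P(Z')/\mathcal D$ has bounded degree in both variables, so it is a polynomial.
Hence every irreducible factor of $\mathcal D$ is $Z-\zeta$ or $Z'-\zeta$ with $\zeta\in\K$.

Embed $\K(Z,Z',\psi_1,\dots,\psi_e)$ in an algebraic closure of $\K(Z,Z')$.
The derivations $\partial=\partial/\partial Z$ and $\partial'=\partial/\partial Z'$ extend uniquely to this closure.
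Let $\mathbb L$ be the algebraic closure of $\K(Z')$ in it.
Fix $c\ne d$, and put $\delta=\psi_c-\psi_d$.
We show that $\partial'\delta/\delta$ has no pole in the function field $\mathbb L(Z,\psi_1,\dots,\psi_e)$ over $\mathbb L$.
Consider a place lying over $Z=\zeta$.

First, suppose that $\zeta\in\mathbb L\setminus\K$.
The $\psi_i$ are integral at the place and $\mathcal D$ is a unit, so all their differences are units.
Thus $\partial'\psi_i=-f_i\cdot(\partial'F)(\psi_i)$ is integral, and so is $\partial'\delta/\delta$.

Next, suppose that $\zeta\in\K\cup\{\infty\}$.
Expand $\delta$ as a Puiseux series over $\mathbb L$ in $Z-\zeta$, or in $1/Z$ if $\zeta=\infty$.
The coefficientwise action of $\partial'$ on such series is a derivation which kills $Z$.
By uniqueness, it agrees with $\partial'$ on the elements algebraic over $\mathbb L(Z)$.
It does not lower the order of a series, so $\partial'\delta/\delta$ is again integral.

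It follows that $\partial'\delta/\delta\in\mathbb L$, and hence $\partial(\partial'\delta/\delta)=0$.
Therefore the power series $\log(\delta/(u_c-u_d))$ has no mixed terms.
By symmetry,
\[
 \psi_c-\psi_d=(u_c-u_d)\,a_{cd}(Z)a_{cd}(Z'),\qquad a_{cd}(0)=1.
\]
For distinct $c,d,i$, the sum of $\psi_c-\psi_d$ and $\psi_d-\psi_i$ again has rank one.
This forces $a_{cd}$ and $a_{di}$ to be proportional, and hence equal.
Thus all the $a_{cd}$ coincide.\qed

\section{Comments on Lemma \ref{independent}}\label{app:Galois}

In this appendix, we prove Lemma \ref{independent}.
Let $m=\lfloor e/2\rfloor$.
The squares of the $m$ positive zeros of $H_e$ are twice the zeros of the Laguerre polynomial $L_m^{(-1/2)}$ or $L_m^{(1/2)}$, according as $e$ is even or odd.
For all sufficiently large $m$, both polynomials have Galois group $S_m$ over $\Q$; see Schur \cite{Schur} and Laishram \cite{Laishram}.
Adjoining the squares one at a time thus gives extensions of degrees $m,m-1,\dots$.
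Consequently, a nonzero rational polynomial in $m'$ variables, of degree at most $m-m'$ in each, does not vanish at $m'$ distinct such squares.

Put $v=\lfloor m/(B+14)\rfloor$, and suppose that $e$ is so large that $v\geq B^4$.
Take variables $y_{i,c}$ $(1\leq i\leq v,\ 0\leq c<B)$.
Take also disjoint sets $E_{\rho,\beta}$ of further variables, with
\[
 |E_{\rho,\beta}|=\beta B^\rho\qquad(0\leq\rho\leq2,\ 0\leq\beta<B).
\]
The total number $m'$ of variables is at most $Bv+B^4$, so that $m-m'\geq13v$.

Let $\pi=(\pi_{\rho,i})$, where $0\leq\rho\leq2$ and $1\leq i\leq v$, be a family of permutations of $\{0,\dots,B-1\}$.
Define
\[
 J_{\rho,\beta}=E_{\rho,\beta}\cup\{y_{i,c}\mid\pi_{\rho,i}(c)=\beta\},
\]
whose size $\beta B^\rho+v$ does not depend on $\pi$, and put
\[
 \Theta_\pi=\prod_{\rho,\beta}\ \Biggl(\prod_{y\in J_{\rho,\beta}}4y\prod_{\{y,y'\}\subseteq J_{\rho,\beta}}(y-y')^4\Biggr),
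\]
the last product being over the two-element subsets.

Use a lexicographic order in which the variables of the sets $E_{\rho,\beta}$ are the smallest, and $y_{i,c}>y_{i',c'}$ whenever $i>i'$.
The exponent of $y_{i,c}$ in the leading monomial of $\Theta_\pi$ is
\[
 3+12(i-1)+4\sum_{\rho=0}^2\pi_{\rho,i}(c)B^\rho.
\]
These exponents determine $\pi$.
Hence the $(B!)^{3v}$ polynomials $\Theta_\pi$ are linearly independent.
Each has degree at most $3(1+4(v+B^3))\leq13v$ in each variable.
Their values therefore remain linearly independent over $\Q$ when we substitute the squares of $m'$ distinct positive zeros of $H_e$.

After this substitution, let $I_{\rho,\beta}$ index the zeros $\pm\sqrt y$ $(y\in J_{\rho,\beta})$.
The bracket in the definition of $\Theta_\pi$ then equals $\Delta_{I_{\rho,\beta}}(\eta)^2$.
Thus the value of $\Theta_\pi$ is a product of $6B=D$ Vandermonde determinants, whose sizes do not depend on $\pi$.
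Finally, $e\leq2(B+14)(v+1)\leq2.1Bv$, and $(B/3)^3\geq(100B)^{2.1}$ for $B=10^7$.
It follows that
\[
 (B!)^{3v}\geq(B/3)^{3Bv}\geq(100B)^e,
\]
as required.\qed

\end{document}
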